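# The Optimal Number of Machines in Distributed Subsampling for Quasi-Likelihood Estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

In distributed optimal subsampling, a pilot sample of size $r_0$ fixes the sampling probabilities, and each of $K$ machines reports an estimate and a Hessian computed from a Poisson subsample of size about $r$. Yu, Wang, Ai and Zhang showed that the aggregated estimator is asymptotically normal when $K=O(r^{1/3})$. We determine how many machines this scheme can support. Under the original assumptions the same estimator is valid for $K=o(r)$, and this range is sharp. Under stronger moment and smoothness conditions, a correction computed from the pilot alone gives the same limit for $K=o(rr_0)$. We prove that no rule for combining the pilot and the reports matches the pooled subsample estimator on a larger range. When $r_0\le Kr$ and $K$ is at most polynomial in $r$, the minimax error has order $(Kr)^{-1/2}+r^{-1}r_0^{-1/2}$.

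## 1 Introduction

Massive data sets are often spread over many machines, and even the part held by one machine can be expensive to fit. Divide-and-conquer methods address the first difficulty by combining local fits (Lin and Xi, 2011; Zhang et al., 2013). Subsampling methods address the second by fitting a small set of informative records (Ma et al., 2015; Wang et al., 2018).

Yu et al. (2022) joined the two approaches for quasi-likelihood estimation. Each machine draws an optimal Poisson subsample, and a server averages the local estimates with the Hessian weights of Lin and Xi (2011). Their Theorems 7 and 8 give the rate $(Kr)^{-1/2}$ and a normal limit, provided that $K=O(r^{1/3})$. Since subsampling is meant to keep $r$ small, this is a severe restriction.

Without subsampling, averages of local fits of size $n$ are known to tolerate about $n$ machines (Zhang et al., 2013; Rosenblatt and Nadler, 2016). Local bias corrections extend this to about $n^2$ (Zhang et al., 2013; Gu and Chen, 2023). Yin (2022) obtains the latter range by exchanging gradients and estimating bias terms from the server's data. Other methods also request gradients at a common point (Huang and Huo, 2019; Wang et al., 2020). Tepavčević et al. (2026) add the server's own estimate to the average with sample-size weights, and find that the server then needs order $K^2$ records once $K\gg n$. Wang and Xi (2026) study the second-order effect of the pilot on a single machine. Liu and Ihler (2014) bound the information lost in combining local maximum likelihood estimates in parametric models.

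This paper keeps the sampling probabilities, local fits and reports of Yu et al. (2022), and asks what the server can do with them. We obtain three results.

1. The aggregated estimator is valid for $K=o(r)$, and in general for no larger $K$.
2. A bootstrap of the pilot removes the bias to all orders in $1/r$, up to an error $r^{-1}r_0^{-1/2}$. The range becomes $K=o(rr_0)$. Any number of machines is therefore possible, with far less than one pilot record per machine.
3. No combination rule improves this range.

Section 2 gives the model and the algorithm. Section 3 treats the aggregated estimator, Section 4 presents the correction and the lower bound, and Section 5 concludes. The proofs are in the supplementary material.

## 2 Preliminaries

### 2.1 Models and Assumptions

Records $z=(x,y)\in\mathbb R^d\times\mathbb R$ are i.i.d. with law $P$, and
$$E(y\mid x)=\psi(\beta_t^Tx),\tag{1}$$
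where $\psi$ is twice continuously differentiable and $\dot\psi>0$. Write $Pf=\int f\,dP$ and
$$u(z,\beta)=\{y-\psi(\beta^Tx)\}x,\qquad h(z,\beta)=\dot\psi(\beta^Tx)xx^T,\qquad \Sigma=Ph(\cdot,\beta_t).$$
Machine $j$ holds $z_{j1},\dots,z_{jn}$. These $N=Kn$ records form the full data $\mathcal F_N$, and $\hat\beta_{\rm QLE}$ solves $\sum_{j,i}u(z_{ji},\beta)=0$.

**Assumption 1.** The parameter set $\Lambda$ is compact and convex, with $\beta_t$ in its interior. The matrix $\Sigma$ is positive definite, and $0<E\|u(z,\beta_t)\|^2<\infty$.

**Assumption 2.** On $\Lambda$, $\|h(z,\beta)\|\le m_0(z)$ and $\|h(z,\beta)-h(z,\beta')\|\le m_1(z)\|\beta-\beta'\|$, where $Em_0^{5/2}<\infty$ and $Em_1<\infty$.

**Assumption 3.** The function $\psi$ is three times continuously differentiable, and $W(z)=\max_{0\le k\le3}\sup_{\beta\in\Lambda}\|\partial_\beta^ku(z,\beta)\|$ satisfies $EW^6<\infty$.

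Apart from excluding the noiseless case, Assumptions 1 and 2 follow from Assumptions 1–4 of Yu et al. (2022). Indeed, by Hölder's inequality their conditions give $18/5$ moments for $u$ and $18/7$ moments for $m_0$. Assumption 3 implies Assumption 2 and is used to analyze the bias. It holds, for example, for Poisson and logistic regression with sub-Gaussian covariates.

### 2.2 Distributed Poisson Subsampling Algorithm

Let $\hat P$ be the empirical law of $r_0$ pilot records, which are set aside and so are independent of $\mathcal F_N$. Let $\tilde\beta_0$ solve $\hat Pu(\cdot,\beta)=0$, and put $\tilde\Sigma=\hat Ph(\cdot,\tilde\beta_0)$. Let $\hat G$ be a positive multiple of $\tilde\Sigma^{-1}$ (A-optimality) or of $I$ (L-optimality), scaled so that $\hat P\|\hat Gu(\cdot,\tilde\beta_0)\|=1$. Write $\hat\gamma=(\tilde\beta_0,\tilde\Sigma,\hat G)$, and let $\gamma_*$ be its population version.

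Fix a shrinkage level $\varrho\in(0,1)$ and let $r\le n$. For $\gamma=(\beta_\gamma,\Sigma_\gamma,G_\gamma)$, define
$$\nu_\gamma(z)=\varrho+(1-\varrho)\|G_\gamma u(z,\beta_\gamma)\|,\qquad p_\gamma=\min(1,r\nu_\gamma/n),\qquad w_\gamma=\frac r{np_\gamma}\le\frac1\varrho .$$

**Algorithm 1 (Yu et al., 2022).**

1. Machine $j$ draws independent $\delta_{ji}\sim{\rm Bernoulli}\{p_{\hat\gamma}(z_{ji})\}$ and forms
$$S_j(\beta)=r^{-1}\sum_{i=1}^n\delta_{ji}w_{\hat\gamma}(z_{ji})u(z_{ji},\beta).$$
2. It reports the root $\tilde\beta_j$ of $S_j$ and the matrix $H_j=-\dot S_j(\tilde\beta_j)$. If there is no root in $\Lambda$ with a nonsingular Hessian, it reports $(0,0)$.
3. The server computes $\tilde\beta_{Kr}=(\sum_{j=1}^KH_j)^{-1}\sum_{j=1}^KH_j\tilde\beta_j$.

As in the proofs of Yu et al. (2022), $r$ refers to one machine, and the pilot estimate is left out of the average.

Throughout, $d$ is fixed, $r,r_0\to\infty$ and $r/n\to\lambda\in[0,1]$. Our benchmark is the linear term of the estimator that pools all the subsamples,
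$$\beta^o=\beta_t+\Sigma^{-1}\bar S,\qquad \bar S=K^{-1}\sum_{j=1}^K S_j(\beta_t).$$
We say that an estimator $\bar\beta$ *matches pooling* if $\sqrt{Kr}(\bar\beta-\beta^o)\to0$ in probability. Put $w_*=\max(1/\nu_{\gamma_*},\lambda)$ and, with $u=u(z,\beta_t)$,
$$\Omega=E(w_*uu^T),\qquad V=\Sigma^{-1}E\{(w_*-\lambda)uu^T\}\Sigma^{-1}.$$

**Proposition 1.** Under Assumptions 1 and 2, if $\bar\beta$ matches pooling, then conditionally on $\mathcal F_N$ in probability,
$$\sqrt{Kr}\,(\bar\beta-\hat\beta_{\rm QLE})\longrightarrow N(0,V)\quad\text{in distribution}.\tag{2}$$

This is the conclusion of Theorem 8 of Yu et al. (2022), with the covariance in limiting form.

## 3 The Aggregated Estimator

The behavior of $\tilde\beta_{Kr}$ for large $K$ is governed by
$$\mu=\tfrac12\Sigma^{-1}E\{\ddot\psi(\beta_t^Tx)\,(x^T\Sigma^{-1}\Omega\Sigma^{-1}x)\,x\}.$$

**Theorem 1.**

(a) Under Assumptions 1 and 2, if $K=o(r)$, then $\tilde\beta_{Kr}$ matches pooling and satisfies (2).

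(b) Under Assumptions 1 and 3, for every sequence $K$,
$$\tilde\beta_{Kr}=\beta^o+\mu/r+o_P\{(Kr)^{-1/2}+r^{-1}\}.$$
Hence, when $\mu\ne0$, the estimator $\tilde\beta_{Kr}$ satisfies (2) if and only if $K=o(r)$.

**Remark 1.** For the log link with an intercept, the intercept coordinate of $\Sigma\mu$ is ${\rm tr}(\Sigma^{-1}\Omega)/2>0$. So $K=o(r)$ is necessary in every such model satisfying Assumptions 1 and 3.

**Remark 2.** Part (a) uses the pilot only through the consistency of $\hat\gamma$. It therefore also covers a pilot drawn from $\mathcal F_N$, as in the original algorithm.

## 4 Optimal Aggregation

### 4.1 Bias Correction from the Pilot

The server can estimate the bias by running the local algorithm on bootstrap samples of the pilot (Efron, 1979). To guard against failed or extreme fits, we use the weight
$$\chi_\gamma(b,H)=\phi\left\{\frac{\|b-\beta_\gamma\|}{{\rm dist}(\beta_\gamma,\partial\Lambda)}+\frac{\|H-\Sigma_\gamma\|}{\lambda_{\min}(\Sigma_\gamma)}\right\},\qquad\phi(t)=\min\{1,(2-4t)_+\},$$
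where the matrix norm is spectral.

**Algorithm 2.**

1. For $l=1,\dots,r_0$, simulate a machine that holds $n$ i.i.d. records from $\hat P$. Apply Steps 1 and 2 of Algorithm 1 to obtain $S_l^*$ and $(\beta_l^*,H_l^*)$.
2. Compute
$$\hat B=r_0^{-1}\sum_{l=1}^{r_0}\{\chi_{\hat\gamma}(\beta_l^*,H_l^*)H_l^*(\beta_l^*-\tilde\beta_0)-S_l^*(\tilde\beta_0)\}.$$
3. With $\chi_j=\chi_{\hat\gamma}(\tilde\beta_j,H_j)$, return
$$\check\beta=\Big(\sum_{j=1}^K\chi_jH_j\Big)^{-1}\sum_{j=1}^K(\chi_jH_j\tilde\beta_j-\hat B).$$

Only the selected records need to be simulated. Their number is ${\rm Binomial}(n,\hat Pp_{\hat\gamma})$, and they are drawn from the pilot with probabilities proportional to $p_{\hat\gamma}$.

**Theorem 2.** Under Assumptions 1 and 3, for every sequence $K$,
$$\check\beta-\beta^o=O_P\big(r^{-1}K^{-1/2}+r^{-1}r_0^{-1/2}\big).$$
Hence $\check\beta-\hat\beta_{\rm QLE}=O_P\{(Kr)^{-1/2}+r^{-1}r_0^{-1/2}\}$. If $K=o(rr_0)$, then $\check\beta$ matches pooling and satisfies (2).

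**Remark 3.** The bound has no term in $r$ alone, whereas a correction of fixed order leaves a power of $1/r$. For any $K\ge r$, however large, $r_0=\lceil K/\sqrt r\,\rceil$ suffices. For inference, $V$ is consistently estimated by its pilot analogue.

### 4.2 A Lower Bound

A *combination rule* is any function, possibly randomized, of the pilot records and the reports $(\tilde\beta_j,H_j)_{j\le K}$.

**Theorem 3.** Let $d=1$, $\psi=\exp$, $\Lambda=[-1,1]$ and $r/n\to0$, and fix $\ell>2$. There are $c>0$ and a smooth finite-dimensional family $\{P_\theta\}$ of laws on $[1,2]\times[0,2]$, satisfying (1) with $\beta_t=\theta_1$, with the following properties. Put $\Theta=\{\theta:\max_l|\theta_l|\le r_0^{-1/2}\}$.

(a) For every sequence $K$ and every sequence of combination rules $\bar\beta$,
$$\liminf\ \sup_{\theta\in\Theta}{\rm pr}_\theta\left[|\bar\beta-\beta_t|>c\left\{\frac1{\sqrt{r_0+Kr}}+\frac1{r\sqrt{r_0+Kr^{-\ell}}}\right\}\right]\ge\frac12 .$$

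(b) If $K/(rr_0)\not\to0$, no combination rule matches pooling uniformly over $\Theta$.

The proof of Theorem 2 is uniform over this family. Thus **a combination rule that matches pooling exists if and only if $K=o(rr_0)$**. If $r_0\le Kr$ and $K\le r^\ell$, the minimax error has order
$$(Kr)^{-1/2}+r^{-1}r_0^{-1/2},$$
and Algorithm 2 attains it. The same rate holds for the target $\hat\beta_{\rm QLE}$, because $N^{-1/2}=o\{(Kr)^{-1/2}\}$.

**Remark 4.** The obstruction has a simple source. Adding a multiple of $(\beta-\tilde\beta_j)^2$ to $S_j$ leaves the report unchanged, but moves the mean of $S_j(\beta_t)$ by an amount of order $1/r$. We show that a change in the law of the records can imitate this operation to any polynomial accuracy. The dependence of the optimal weights on the response supplies the necessary freedom.

## 5 Conclusion

We have enlarged the range $K=O(r^{1/3})$ to the sharp range $K=o(r)$ for the aggregated estimator. For the best rule based on the same information, the range is $K=o(rr_0)$.

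The lower bound is a worst-case statement, proved in dimension one. Its threshold holds for all $K$, while the rates are matched only for polynomial $K$. It does not cover protocols that transmit other statistics, such as gradients or the additional matrix that Yu et al. (2022) use for variance estimation.

# Supplementary Material

## S.1 Proofs

The constants $C,c$ do not depend on $n,K,r,r_0$. We use three standard facts. Under Assumptions 1 and 2, $\hat\gamma\to\gamma_*$ in probability, and
$$\hat\beta_{\rm QLE}-\beta_t=\Sigma^{-1}N^{-1}\sum_{j,i} u(z_{ji},\beta_t)+o_P(N^{-1/2}).$$
Under Assumption 3, also $\hat\gamma-\gamma_*=O_P(r_0^{-1/2})$. We may therefore restrict $\hat\gamma$ to a small ball around $\gamma_*$.

### S.1.1 Proofs of Proposition 1 and Theorem 1

**Lemma S.1.** Let $|f|_\alpha$ be the supremum norm on $\Lambda$ plus the Hölder constant of order $\alpha\in(0,1]$. For independent random functions $f_i$ and $k\ge2$,
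$$E\sup_\Lambda\Big\|\sum_i(f_i-Ef_i)\Big\|^k\le C\,E\Big(\sum_i|f_i|_\alpha^2\Big)^{k/2}.$$

*Proof.* Symmetrize. Given the $f_i$, each coordinate of the symmetrized sum is sub-Gaussian for the metric $(\sum|f_i|_\alpha^2)^{1/2}\|\beta-\beta'\|^\alpha$. Its entropy integral is at most $C(\sum|f_i|_\alpha^2)^{1/2}$, so Dudley's bound applies (van der Vaart and Wellner, 1996, Sections 2.2 and 2.3). ∎

**Proof of Proposition 1.** Write $u_{ji}=u(z_{ji},\beta_t)$ and $p_{ji}=p_{\hat\gamma}(z_{ji})$. Since $N\ge Kr$,
$$\sqrt{Kr}(\beta^o-\hat\beta_{\rm QLE})=\Sigma^{-1}\frac{\sqrt{Kr}}N\sum_{j,i}\Big(\frac{\delta_{ji}}{p_{ji}}-1\Big)u_{ji}+o_P(1).$$
Given the data and the pilot, the summands are independent and centered. The scaled sum has covariance $N^{-1}\sum\{w_{\hat\gamma}(z_{ji})-r/n\}u_{ji}u_{ji}^T$. This converges in probability to $\Sigma V\Sigma$, because $w$ is bounded and continuous in $(\gamma,r/n)$.

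Each scaled summand is bounded by $\|u_{ji}\|/(\varrho\sqrt{Kr})$. Hence the Lindeberg sum at level $\varepsilon$ is at most
$$(\varrho N)^{-1}\sum\|u_{ji}\|^2\,1\{\|u_{ji}\|>\varepsilon\varrho\sqrt{Kr}\}=o_P(1).$$
Finally, $o_P(1)$ terms are conditionally negligible by Markov's inequality. ∎

**Proof of Theorem 1(a).** Put $\Sigma(\beta)=Ph(\cdot,\beta)$, which is Lipschitz, and
$$a_j=\|S_j(\beta_t)\|+\sup_\Lambda\|\dot S_j(\beta)+\Sigma(\beta)\|.$$
Assumption 2 gives $\|h(z,\beta)-h(z,\beta')\|\le(2m_0)^{5/6}m_1^{1/6}\|\beta-\beta'\|^{1/6}$. Since $E(m_0^{5/3}m_1^{1/3})<\infty$ by Hölder's inequality, $E|h|_{1/6}^2<\infty$.

Split $S_j$ into the average of $u$ over block $j$ and the deviation from that average. Apply Lemma S.1 to the first part, and to the second part conditionally on the data and the pilot. This gives $Ea_j^2\le C/n+C/(\varrho r)\le C/r$. The same splitting gives $\bar S=O_P\{(Kr)^{-1/2}\}$.

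The function $-S_j$ is the gradient of a convex function. If $a_j\le c_0$ for a small constant $c_0$, that function is uniformly strongly convex on a fixed ball around $\beta_t$. Then $S_j$ has a unique root, and $\|\tilde\beta_j-\beta_t\|+\|H_j-\Sigma\|\le Ca_j$. Writing $S_j(\beta_t)$ as the integral of $\dot S_j$ along the segment from $\tilde\beta_j$ to $\beta_t$, we obtain
$$\|H_j(\tilde\beta_j-\beta_t)-S_j(\beta_t)\|\le Ca_j^2.$$

Now ${\rm pr}(\max_ja_j>c_0)\le CK/r\to0$. Averaging over $j$ gives
$$\{\Sigma+O_P(r^{-1/2})\}(\tilde\beta_{Kr}-\beta_t)=\bar S+O_P(r^{-1}),$$
and $r^{-1}=o\{(Kr)^{-1/2}\}$. ∎

From now on Assumption 3 holds. A *score function* $S$ is a finite nonnegative combination of functions $u(z,\cdot)$. Let $\|S\|_\Lambda$ be the largest supremum norm of $S,\dot S,\ddot S$ on $\Lambda$. If $(b,H)$ is the report computed from $S$, set
$$R_\gamma(S,\beta)=\chi_\gamma(b,H)H(b-\beta)-S(\beta).$$

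Choose a reference law $P'\in\{P,\hat P\}$. Let $Q'=P'u$ have root $\beta'$, and put $\Sigma'=-\dot Q'(\beta')$ and $T'=-\ddot Q'(\beta')$. Define
$$q'(v)=\tfrac12T'[\Sigma'^{-1}v,\Sigma'^{-1}v],\qquad F_\gamma(S,\beta)=R_\gamma(S,\beta)-q'\{S(\beta)\},$$
$$a(S,\beta)=\|S-Q'\|_\Lambda+\|\beta-\beta'\|.$$
We omit the primes when $P'=P$.

**Lemma S.2.** Suppose that $P'W$ is bounded, that $(\beta',\Sigma')$ is sufficiently close to $(\beta_t,\Sigma)$, and that $\gamma,\tilde\gamma$ lie in a small ball around $\gamma_*$. For score functions $S,\tilde S$ and $\beta,\tilde\beta\in\Lambda$, write $a=a(S,\beta)$ and $\tilde a=a(\tilde S,\tilde\beta)$.

(i) $\|\chi_\gamma H-\Sigma'\|\le Ca$, $\ \|R_\gamma\|\le Ca^2$ and $\|F_\gamma\|\le Ca^3$. These bounds also hold with $\chi_\gamma$ replaced by $1$.

(ii) $\|F_\gamma(S,\beta)-F_{\tilde\gamma}(\tilde S,\tilde\beta)\|\le C(a+\tilde a)^2\big(\|S-\tilde S\|_\Lambda+\|\beta-\tilde\beta\|+\|\gamma-\tilde\gamma\|\big)$.

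*Proof.* Put $\Delta=b-\beta$ and $T_S=-\ddot S$. If $a\le c_0$ with $c_0$ small, the convexity argument above gives $\chi_\gamma=1$ and
$$\Delta=O(a),\qquad H=\Sigma'+O(a),\qquad\Delta=\Sigma'^{-1}S(\beta)+O(a^2).$$
Also $T_S=T'+O(a)$ between $\beta$ and $b$. Taylor's formula $R_\gamma=\int_0^1sT_S(\beta+s\Delta)[\Delta,\Delta]\,ds$ now proves (i). If $a>c_0$, then $H$ and $R_\gamma$ are $O(1+a)$ and $q'\{S(\beta)\}=O(a^2)$, so (i) holds again.

For (ii), move along the segment joining the two arguments, on which $a(\cdot,\cdot)$ is convex. When $S$ moves in a direction $\eta$, a nondegenerate root has derivative $H^{-1}\eta(b)$, and $H$ has derivative $-\dot\eta(b)+T_S(b)[H^{-1}\eta(b),\cdot]$.

Where $a\le c_0$, the derivative of $F_\gamma$ in the direction $\eta$ is therefore
$$\{\eta(b)-\eta(\beta)-\dot\eta(b)\Delta\}+T_S(b)[H^{-1}\eta(b),\Delta]-T'[\Sigma'^{-1}\eta(\beta),\Sigma'^{-1}S(\beta)]=O(a^2\|\eta\|_\Lambda).$$
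The derivative with respect to $\beta$ in a direction $v$ is
$$\{-\dot S(\beta)-H\}v-T'[\Sigma'^{-1}\dot S(\beta)v,\Sigma'^{-1}S(\beta)].$$
Its two terms are $-T'[\Delta,v]$ and $T'[v,\Delta]$, up to $O(a^2\|v\|)$, so they cancel to that order. There is no dependence on $\gamma$ in this region.

Where $a>c_0$, note that $\chi_\gamma H(b-\beta)$ is Lipschitz in $(b,H,\beta,\gamma)$. It vanishes unless $(b,H)$ lies in a compact set of interior points and positive definite matrices. A limit of reports in that set is again the report of the limiting score function. With the implicit function theorem, this shows that $F$ is continuous along the segment. The derivative formulas for $b$ and $H$ bound its local Lipschitz constant by $C(1+a)^2\le Ca^2$. Integration proves (ii). ∎

Let $E_{P',\gamma}$ denote expectation for one machine with $n$ records from $P'$ and probabilities $p_\gamma$. Its score is a sum of i.i.d. terms $\zeta_i=\delta_iw_\gamma(z_i)u(z_i,\cdot)/r$, with
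$$nE\zeta_i=P'u,\qquad nE\{\delta_iw_\gamma W/r\}^k\le(\varrho r)^{1-k}P'W^k.$$
Lemma S.1, applied to derivatives of order at most two, gives
$$E_{P',\gamma}\|S-P'u\|_\Lambda^k\le Cr^{-k/2}P'W^k\quad(k=2,4),\qquad E\|\hat Pu-Q\|_\Lambda^6\le Cr_0^{-3}.\tag{S.1}$$
The $\zeta_i(\beta')$ are centered. Hence, for any quadratic map $q_0$,
$$E_{P',\gamma}\,q_0\{S(\beta')\}=r^{-1}P'[w_\gamma\,q_0\{u(\cdot,\beta')\}].\tag{S.2}$$

**Proof of Theorem 1(b).** Put $R_j=H_j(\tilde\beta_j-\beta_t)-S_j(\beta_t)$. Given the pilot, these are i.i.d. By Lemma S.2(i), (S.1) and (S.2), their second moment is $O(r^{-2})$ and their mean is
$$r^{-1}P[w_{\hat\gamma}q\{u(\cdot,\beta_t)\}]+O(r^{-3/2})=r^{-1}\Sigma\mu+o_P(r^{-1}).$$
Also $K^{-1}\sum H_j=\Sigma+O_P(r^{-1/2})$. Thus
$$\{\Sigma+O_P(r^{-1/2})\}(\tilde\beta_{Kr}-\beta_t)=\bar S+r^{-1}\Sigma\mu+o_P(r^{-1})+O_P(r^{-1}K^{-1/2}),$$
which is the stated expansion. If $\mu\neq0$ and $K/r\to\kappa>0$ along a subsequence, the limit is $N(\sqrt\kappa\mu,V)$ for finite $\kappa$, and tightness fails for $\kappa=\infty$. ∎

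### S.1.2 Proof of Theorem 2

Put $B(P',\gamma,\beta)=E_{P',\gamma}R_\gamma(S,\beta)$ and $\bar H=K^{-1}\sum\chi_jH_j$. By the definition of $\check\beta$,
$$\bar H(\check\beta-\beta_t)=\bar S+K^{-1}\sum_jR_{\hat\gamma}(S_j,\beta_t)-\hat B.$$
Lemma S.2(i) and (S.1) give $\bar H=\Sigma+O_P(r^{-1/2})$ and
$$K^{-1}\sum_jR_{\hat\gamma}(S_j,\beta_t)=B(P,\hat\gamma,\beta_t)+O_P(r^{-1}K^{-1/2}).\tag{S.3}$$
With reference law $\hat P$, they also give $\hat B=B(\hat P,\hat\gamma,\tilde\beta_0)+O_P(r^{-1}r_0^{-1/2})$. It remains to prove
$$B(\hat P,\hat\gamma,\tilde\beta_0)-B(P,\hat\gamma,\beta_t)=O_P(r^{-1}r_0^{-1/2}).\tag{S.4}$$

We have $|\nu_\gamma-\nu_{\tilde\gamma}|+|w_\gamma-w_{\tilde\gamma}|\le CW\|\gamma-\tilde\gamma\|$. The coefficients of the map $q'$ for $\hat P$ differ from those of $q$ by $O_P(r_0^{-1/2})$. Replacing estimated parameters by their limits and using Chebyshev's inequality, we obtain
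$$\hat P[w_{\hat\gamma}q'\{u(\cdot,\tilde\beta_0)\}]-P[w_{\hat\gamma}q\{u(\cdot,\beta_t)\}]=O_P(r_0^{-1/2}),\tag{S.5}$$
and the same bound with $q$ in place of $q'$.

If $r_0\le r$, expand each term of (S.4) using its own law as the reference. By Lemma S.2(i), (S.2) and (S.5), the difference is $O_P(r^{-1}r_0^{-1/2}+r^{-3/2})$. This proves (S.4).

Now let $r_0>r$, and use $P$ as the reference for both terms. The quadratic parts are again handled by (S.2) and (S.5). We must prove (S.4) with $B$ replaced by
$$\Phi(P',\gamma,\beta)=E_{P',\gamma}F_\gamma(S,\beta).$$

Write $F=F_{\gamma_*}(\cdot,\beta_t)$. For i.i.d. pairs $(\zeta_i,\zeta_i')$ of score contributions, replace one summand at a time and apply Lemma S.2(ii). This gives
$$\Big\|EF\Big(\sum\zeta_i\Big)-EF\Big(\sum\zeta_i'\Big)\Big\|\le Cn\,E\big\{(\sigma^2+\|\zeta_1\|_\Lambda^2+\|\zeta_1'\|_\Lambda^2)\|\zeta_1-\zeta_1'\|_\Lambda\big\},\tag{S.6}$$
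where $\sigma^2=\max_iE\|\sum_{k<i}\zeta_k'+\sum_{k>i}\zeta_k-Q\|_\Lambda^2$. By Lemma S.1, $\sigma^2$ is at most a constant times the sum of $\|P'u-Q\|_\Lambda^2+r^{-1}(1+P'W^2)$ over the two record laws $P'$ involved.

*Step 1: removing the estimated parameters.* Let $P'\in\{P,\hat P\}$. By Lemma S.2(ii) and (S.1), replacing $F_{\hat\gamma}(\cdot,\tilde\beta_0)$ or $F_{\hat\gamma}(\cdot,\beta_t)$ by $F$ costs $O_P(r^{-1}r_0^{-1/2})$.

To change the sampling rule from $\hat\gamma$ to $\gamma_*$, couple the two selections using the same record and the same uniform variable. Since $np_\gamma w_\gamma=r$,
$$nE(\|\zeta_1-\zeta_1'\|_\Lambda\mid z)\le\frac{2W|w_{\hat\gamma}-w_{\gamma_*}|}{\max(w_{\hat\gamma},w_{\gamma_*})}\le\frac{2W|\nu_{\hat\gamma}-\nu_{\gamma_*}|}{\varrho}\le CW^2\|\hat\gamma-\gamma_*\|.$$
Both contributions have norm at most $W/(\varrho r)$. So (S.6) is bounded by
$$C(\sigma^2P'W^2+r^{-2}P'W^4)\|\hat\gamma-\gamma_*\|=O_P(r^{-1}r_0^{-1/2}).$$
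It now suffices to compare $\hat\Phi=\Phi(\hat P,\gamma_*,\beta_t)$ with $\Phi(P,\gamma_*,\beta_t)$.

*Step 2: the variance of $\hat\Phi$.* Replace one pilot record $z$ by an independent copy $z'$, and put $\bar W=W(z)+W(z')$. Couple the bootstrap draws through their pilot indices, so that $nE\|\zeta_1-\zeta_1'\|_\Lambda\le\bar W/r_0$. By (S.6), $\hat\Phi$ changes by at most
$$Cr_0^{-1}(\sigma^2+r^{-2}\bar W^2)\bar W.$$
By (S.1), $E\sigma^6\le Cr^{-3}$. Hölder's inequality then bounds the mean square of the change by $Cr_0^{-2}r^{-2}$. The inequality of Efron and Stein (1981) gives $E\|\hat\Phi-E\hat\Phi\|^2\le Cr^{-2}r_0^{-1}$.

*Step 3: the mean of $\hat\Phi$.* We couple a bootstrap score $S^*$, including the randomness of the pilot, with a genuine score $S$. Condition on the multinomial numbers $k_1,\dots,k_{r_0}$ of bootstrap draws of the pilot indices.

An index with count $k$ contributes $Y^*$, formed from one record $z\sim P$ that is tried $k$ times. Pair it with a contribution $Y$ formed from $k$ independent records, each tried once. Both have mean $kQ/n$.

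Write $p=p_{\gamma_*}$ and $\bar p=Pp$. Since $P\nu_{\gamma_*}=1$, we have $\bar p/p\le1/\varrho$. The measures describing the selection of exactly one record are
$$kp(1-p)^{k-1}\,dP\qquad\text{and}\qquad kp(1-\bar p)^{k-1}\,dP.$$
Couple $Y^*$ and $Y$ to agree on the minimum of these measures. Each unmatched part is at most $k(k-1)p(p+\bar p)\,dP$.

Let $|\cdot|$ be the largest supremum norm of the derivatives up to order three. One selected record contributes at most $W/(np)$ in this norm. The unmatched single selections therefore contribute at most $Ck(k-1)/n^2$ to $E|Y^*|^2$ and to $E|Y|^2$.

For multiple selections, use $M^21(M\ge2)\le2M(M-1)$, where $M$ is the number selected. Their contribution to $E|Y^*|^2$ is at most $2k(k-1)PW^2/n^2$. Expanding the square, their contribution to $E|Y|^2$ is at most
$$k(k-1)n^{-2}\{(PW)^2+P(W^2\bar p/p)\}.$$
Thus $E|Y^*-Y|^2\le Ck(k-1)/n^2$.

Perform these couplings independently over the indices. The differences are centered, so Lemma S.1 gives
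$$E\|S^*-S\|_\Lambda^2\le Cn^{-2}\sum_iE\{k_i(k_i-1)\}\le C/r_0.$$
By (S.1), both $\|S^*-Q\|_\Lambda$ and $\|S-Q\|_\Lambda$ have fourth moment $O(r^{-2})$. Lemma S.2(ii) and the Cauchy–Schwarz inequality yield
$$\|E\hat\Phi-\Phi(P,\gamma_*,\beta_t)\|\le Cr^{-1}r_0^{-1/2}.$$
This proves (S.4). The remaining assertions follow from Proposition 1. ∎

### S.1.3 Proof of Theorem 3

Let $P_0$ be uniform on $[1,2]\times[0,2]$. Let $\mathcal T$ be the space of bounded functions $\xi$ with $E_0\xi=0$ and $E_0\{(y-1)\xi\mid x\}=0$. For finitely many $\xi_2,\xi_3,\ldots\in\mathcal T$, chosen below, put $\xi_\theta=\sum_{l\ge2}\theta_l\xi_l$ and
$$\frac{dP_\theta}{dP_0}=1+\xi_\theta+3(e^{\theta_1x}-1)\{1+E_0(\xi_\theta\mid x)\}(y-1).$$
For small $\theta$ this density lies in $[1/2,3/2]$, and $E_\theta(y\mid x)=e^{\theta_1x}$. Assumptions 1 and 3 hold uniformly.

Given the pilot, $\nu=\varrho+\omega x|y-e^{\tilde\beta_0x}|$ with $\omega=(1-\varrho)\hat G$. In this subsection write $\epsilon=1/r$ and $\lambda=r/n$. Since $\nu$ is bounded, eventually $p=\lambda\nu$ and $w=1/\nu$. The *base point* has $\theta=0$, $\epsilon=\lambda=0$, and $\hat\gamma$ equal to its limit under $P_0$.

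**Lemma S.3.** The $\xi_l$ can be chosen so that, near the base point, there is a vector $v=v(\theta,\hat\gamma,\epsilon,\lambda)$ satisfying
$$\|v\|+\|\nabla_\theta v\|\le C,\qquad v_1\ge c/r,$$
for which the Fisher information of one report in the direction $v$, given the pilot, is at most $Cr^{-\ell}$.

*Proof. Step 1: a polynomial division.* Fix a large integer $m$. Put $g_b=wu(z,\theta_1+b)$, $h_b=wh(z,\theta_1+b)$ and
$$J(b,s,t)=\int(e^{sg_b+th_b}-1)\nu\,dP_\theta,\qquad L=\lambda^{-1}\log(1+\lambda J),$$
with $L=J$ at $\lambda=0$. The moment generating function of $r(S,-\dot S)$ at $\theta_1+b$ is $\mathcal M=(1+\lambda J)^n=e^{rL}$.

Let $\partial_v$ act only on $P_\theta$, and let $O_k$ denote a term of order $|(b,s,t)|^k$. The functions $L$ and $\partial_vL$ are analytic and uniformly bounded near the origin, for bounded $v$. With subscripts denoting partial derivatives,
$$L_s=\Omega s-\Sigma b+\Gamma t+O_2,\qquad L_t=\Sigma+O_1.$$
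Here $\Omega=\int g_0^2\nu\,dP_\theta$ and $\Sigma=\int h_0\nu\,dP_\theta$ are bounded away from zero, and $\Gamma=\int g_0h_0\nu\,dP_\theta$.

For each $v$ there are unique polynomials $A(b,s,t)$ and $D(b,t)$, of degrees at most $m-1$ and $m$, such that
$$\partial_vL=AL_s+\epsilon A_s+D+O_{m+1}.\tag{S.7}$$
To see this, consider the linear map from $(A,D)$ to the degree-$m$ Taylor polynomial of the right side. Its domain and target have the same dimension. At the base point, restriction to the surface $s=s(b,t)$ on which $L_s=0$ shows that an element of the kernel has $D=0$, and then $A=0$. The map is thus invertible at the base point, and its inverse is bounded nearby.

*Step 2: the choice of $v$.* We require
$$D\ \text{to be constant},\qquad(\partial_vL)_{bt}(0)=-1.\tag{S.8}$$
This is a finite linear system for $v$. We choose the $\xi_l$ so that it has full row rank at the base point. Its minimum-norm solution and the $\theta$-gradient of that solution are then bounded nearby.

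At the base point, let $c_{ij}(z)$ be the coefficient of $b^it^j$ in $\exp\{s(b,t)g_b+th_b\}$. For a perturbation $\xi\,dP_0$, the constrained quantities are $E_0(\nu c_{ij}\xi)$ for $1\le i+j\le m$, and $E_0(x^3\xi)$. The available perturbations are $\mathcal T$ and $3x(y-1)$. It suffices to show that a combination
$$f=\nu\sum_{i,j}\kappa_{ij}c_{ij}+\kappa x^3$$
orthogonal to all of them has zero coefficients.

Orthogonality to $\mathcal T$ implies that $f=\text{const}+(y-1)f_1(x)$ for some function $f_1$. On $\{y>1\}$, use $(x,w)$ as coordinates. For each $x$, the variable $w$ ranges over an interval, and
$$wx(y-1)=\frac{1-\varrho w}\omega,\qquad g_b=\frac{1-\varrho w}\omega-wx(e^{bx}-1),\qquad h_b=wx^2e^{bx}.$$
So $wf$ is affine in $w$, while $c_{ij}$ is a polynomial in $w$ of degree at most $i+j$.

The coefficient of $w^k$ in $\sum_{i+j=k}c_{ij}b^it^j$ is
$$(tx^2-\varrho s_1/\omega)^k/k!,\qquad s_1=(\Sigma b-\Gamma t)/\Omega.$$
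The map $(b,t)\mapsto(s_1,t)$ is invertible, and $1,x^2,\dots,x^{2k}$ are linearly independent. Hence these leading coefficients of the $k+1$ functions $c_{ij}$ are linearly independent in $x$. Descending from $k=m$ gives $\kappa_{ij}=0$ whenever $i+j\ge2$.

The functions $c_{10},c_{01}$ have the same span as $g_0,h_0$. Thus $f=\kappa_1x(y-1)+\kappa_2x^2+\kappa x^3$. The required form of $f$ forces $\kappa_2=\kappa=0$, and orthogonality to $3x(y-1)$ forces $\kappa_1=0$. Finitely many $\xi_l$ therefore give full rank.

*Step 3: the size of $v_1$.* Let $\mathcal D=\partial_b+s\partial_t$. Since $\partial_bg_b=-h_b$, both $\mathcal DL$ and $\mathcal D\partial_vL$ vanish on $t=0$. Differentiating the first identity in $s$ gives $\mathcal DL_s=-L_t$ there. Applying $\mathcal D$ to (S.7), we get
$$(\mathcal DA)L_s-AL_t+\epsilon\,\mathcal DA_s=O_m\qquad\text{on }t=0.$$

Let $\alpha_{ijk}$ be the coefficient of $b^is^jt^k$ in $A$. The constant term gives $\alpha_{000}=\epsilon\alpha_{110}/\Sigma$. The linear terms give $\alpha_{100},\alpha_{010}=O(\epsilon)$. The quadratic terms show that
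$$\{2\alpha_{200}b+(\alpha_{110}+\alpha_{001})s\}(\Omega s-\Sigma b)-\Sigma(\alpha_{200}b^2+\alpha_{110}bs+\alpha_{020}s^2)$$
has coefficients $O(\epsilon)$. Up to $O(\epsilon)$, therefore,
$$\alpha_{200}=0,\qquad\alpha_{110}=-\alpha_{001}/2,\qquad\alpha_{020}=\Omega\alpha_{001}/(2\Sigma).$$
The coefficient of $bt$ in (S.7), together with (S.8), gives $\alpha_{001}=1/\Sigma+O(\epsilon)$.

Differentiating $P_\theta u(\cdot,\theta_1)=0$ gives $(\partial_vL)_s(0)=\Sigma v_1$. The coefficient of $s$ in (S.7) now yields
$$\Sigma v_1=\Omega\alpha_{000}+2\epsilon\alpha_{020}=\frac{\epsilon\,\Omega}{2\Sigma^2}+O(\epsilon^2).$$
Hence $v_1\ge c/r$.

*Step 4: the information in a report.* Let $M$ be the number of selected records, so that $EM\asymp r$. Let $\varphi(s,t)$ be the characteristic function of $(g_b,h_b)$ for one selected record.

On each side of the curve $y=e^{\tilde\beta_0x}$, the map $(x,y)\mapsto(x,w)$ is injective with Jacobian bounded away from zero. For small $b$, the map $(x,w)\mapsto(g_b,h_b)$ is a small $C^1$ perturbation of the bi-Lipschitz map $(\pm(1-\varrho w)/\omega,\,wx^2)$. So $(g_b,h_b)$ has uniformly bounded density and support. Consequently,
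$$\iint|\varphi|^2\le C,\qquad|\varphi(s,t)|\le1-c\min(1,s^2+t^2).$$
The first bound is Plancherel's identity. The second follows by writing $1-|\varphi|^2$ as the mean of $1-\cos$ for the difference of two independent copies.

Let $\mathcal M_3(b,is,it)=E\{\varphi(s,t)^M1(M\ge3)\}$, and consider the square $|s|,|t|\le r^{-1/3}$. Inside it, $\mathcal M_3$ and $\partial_v\mathcal M_3$ differ from $\mathcal M$ and $\partial_v\mathcal M$ by $O(e^{-cr})$. On its boundary and outside it, termwise differentiation of the binomial sum gives
$$|\mathcal M_3|+|\partial_v\mathcal M_3|\le C\,E\{(r+M)|\varphi|^{M-1}1(M\ge3)\}\le C|\varphi|^2e^{-cr^{1/3}}.\tag{S.9}$$

On $\{M\ge3\}$, the pair $(S,-\dot S)$ at $\theta_1+b$ thus has a bounded continuous density $f_b$. The pair $(\tilde\beta_j-\theta_1,H_j)$ has density
$$f(b,H)=Hf_b(0,H)=H\Big(\frac r{2\pi}\Big)^2\iint e^{-irtH}\mathcal M_3(b,is,it)\,ds\,dt$$
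for small $b$. The first equality is the Kac–Rice formula for estimators (compare Skovgaard, 1990). Here it follows by integrating a test function of $(b,-\dot S)$ against $-\dot S\,k_\delta(S)\,db$, where $k_\delta$ is an approximate identity. Since $S$ is strictly decreasing, a change of variables and dominated convergence give the formula as $\delta\to0$.

For $|b|\le r^{-1/3}$ and $(s,t)$ in the square, (S.7) gives
$$\partial_v\mathcal M=\partial_s(A\mathcal M)+rD\mathcal M+O(r^{1-(m+1)/3}).$$
The first term integrates in $s$ to exponentially small boundary terms. Using (S.9) and the constancy of $D$, we find
$$\partial_vf=rDf+O(r^{3-(m+1)/3})\qquad(|b|\le r^{-1/3},\ H\le C).$$
For large $C$, the probability that $M<3$ or that the report leaves this window is $O(e^{-cr^{1/3}})$. This follows from Bernstein's inequality for $M$ and for $S(\theta_1\pm r^{-1/3})$.

The likelihood score of the selected sample has fourth moment $O(r^2)$, so the exceptional event is also negligible after differentiation. Thus every function $\Psi$ of the report with $|\Psi|\le1$ satisfies
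$$\partial_vE\Psi=rD\,E\Psi+O(r^{3-(m+1)/3}).$$
Taking $\Psi=1$ shows that $rD$ has the order of the error term.

The likelihood score $U$ of the report is the conditional expectation of that of the selected sample. Hence $EU^4\le Cr^2$, and taking $\Psi={\rm sign}(U)$ gives $E|U|\le Cr^{3-(m+1)/3}$. By Hölder's inequality,
$$EU^2\le(E|U|)^{2/3}(EU^4)^{1/3}\le Cr^{-\ell}$$
when $m$ is large enough. ∎

**Proof of Theorem 3.** We use the integration by parts behind the van Trees inequality (Gill and Levit, 1995). Give $\theta$ a prior on $\Theta$ proportional to $\prod_l(1-r_0\theta_l^2)^2$.

Call the pilot *good* if $\hat\gamma$ lies in the neighborhood of Lemma S.3. This has probability tending to one uniformly. Let $v$ be a vector field, bounded with bounded $\theta$-gradient, that vanishes for other pilots. Suppose that on good pilots each report has information at most $\mathcal I$ in the direction $v$. Suppose also that a target $\tau(\theta,\hat\gamma)$ satisfies $v^T\nabla_\theta\tau\ge\Delta>0$ there.

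For $f(t)=\arctan(t/\delta)$ and any combination rule $\bar\beta$, integration by parts in $\theta$ gives
$$E\{f'(\bar\beta-\tau)\,v^T\nabla_\theta\tau\}=E\{f(\bar\beta-\tau)\,\mathcal U\},$$
where
$$\mathcal U={\rm div}_\theta v+v^T\nabla_\theta\log(\text{prior}\times\text{pilot likelihood})+\sum_{j=1}^KU_j.$$
Given $\theta$ and the pilot, the report scores $U_j$ are independent and centered. So $E\mathcal U^2\le C(r_0+K\mathcal I)$. Since $f$ is bounded and increasing, with $f'\ge1/(2\delta)$ on $[-\delta,\delta]$,
$${\rm pr}(|\bar\beta-\tau|\le\delta)\le C(\delta/\Delta)(r_0+K\mathcal I)^{1/2}+o(1).\tag{S.10}$$

For (a), take $\tau=\theta_1$. The first coordinate direction has $\Delta=1$ and $\mathcal I=Cr$. The direction of Lemma S.3 has $\Delta=c/r$ and $\mathcal I=Cr^{-\ell}$. Apply (S.10) with whichever gives the larger bound.

For (b), define, on good pilots,
$$\beta^\dagger=\frac{E_\theta(\chi_1H_1\tilde\beta_1\mid\text{pilot})}{E_\theta(\chi_1H_1\mid\text{pilot})},\qquad\tau=\theta_1-\beta^\dagger.$$
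Both expectations involve bounded functions of one report, and the denominator is bounded below. Lemma S.3 gives $v^T\nabla_\theta\beta^\dagger=O(r^{-\ell/2})$. As $\ell>2$, we may again take $\Delta=c/r$.

Let $\tilde\beta^\chi$ be the estimator of Algorithm 2 with $\hat B$ replaced by zero. We have
$$\tau=-B(P_\theta,\hat\gamma,\theta_1)/E_\theta(\chi_1H_1\mid\text{pilot}),$$
where the numerator is $O(r^{-1})$. Also $\bar H$ is within $O_P(K^{-1/2})$ of its conditional mean. Therefore (S.3) gives, uniformly over $\Theta$,
$$\tilde\beta^\chi=\beta^o-\tau+O_P(r^{-1}K^{-1/2}).$$

If $\bar\beta$ matched pooling uniformly, the combination rule $\bar\beta-\tilde\beta^\chi$ would estimate $\tau$ with error $o_P\{(Kr)^{-1/2}\}$. But (S.10) bounds the probability of an error at most $\varepsilon(Kr)^{-1/2}$ by
$$C\varepsilon\,(rr_0/K+r^{1-\ell})^{1/2}+o(1).$$
Along a subsequence on which $K/(rr_0)$ is bounded below, this is less than $1/2$ for small $\varepsilon$, a contradiction. ∎
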